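\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\CP}{\mathbb{C}P^2}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Int}{\mathrm{Int}\,}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\Qed}{\hfill$\square$\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\title{Lines, conics and the connectedness of ball packings of $\CP$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Biran's theorem that the symplectic packings of $\CP$ by three, four, five or six equal balls form a connected space. It takes place in $\CP$ itself, and uses Gromov's lines and conics for one almost complex structure at a time, a regularized maximum, and Moser's argument.
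\end{abstract}

\section{Introduction}

Let $\sigma$ be the Fubini--Study form on $M=\CP$ for which a line has area $\pi$, and let $B(\lambda)\subset(\mathbb{C}^2,\omega_0,i)$ be the closed ball of radius $\lambda$. Write $\Emb(\lambda_1,\dots,\lambda_N)$ for the space of symplectic embeddings $\coprod_q B(\lambda_q)\to(M,\sigma)$, with the $C^\infty$ topology. Our subject is the connectedness of this space. The relevant earlier work is the following.

\begin{itemize}
\item McDuff and Polterovich \cite{MP} determined when the space is non-empty for $N\le 9$. McDuff \cite{M1} proved that it is connected for $N\le2$.

\item Biran \cite{Bi} proved connectedness for $3\le N\le6$ equal balls. He passes to forms on a blow-up, constructs smooth families of holomorphic spheres by means of Gromov--Witten invariants, and inflates along them. For $N=3,6$ one more point is blown up and later blown down.

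\item McDuff \cite[Corollary 1.5]{M2} proved connectedness for all $N$ and all radii. She also uses blow-ups and inflation in families, with curves supplied by Taubes' theorem and the Seiberg--Witten wall-crossing formula. Recent work on the homotopy type of these spaces, such as \cite{AKP}, takes her theorem as an input.

\item Opshtein \cite{O1,O2} obtained isotopies without blowing up, for instance for one ball and for maximal packings by two balls. He puts the balls in normal form along a symplectic curve, isotopes the curve, and applies a Liouville flow.
\end{itemize}

We reprove Biran's theorem with fewer tools. There are no blow-ups, no generic almost complex structures, no families of curves and no normal forms along curves. We need neither Seiberg--Witten theory nor any information on the symplectomorphism group of $\CP$. The only deep input is the classical Theorem \ref{gromov} on lines and conics.

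The method is as follows. Fix an almost complex structure $J$ and centres for the balls. We look for a form in the class $[\sigma]$ which tames $J$ and contains holomorphic standard balls of the given radii. Such a form determines a component of $\Emb$. Taming is a convex and open condition, so this component is independent of the form and locally constant in $J$ and the centres. It therefore suffices to produce one such form for each $J$ separately. We write it down as a regularized maximum of logarithmic potentials of $J$-lines and $J$-conics (Proposition \ref{glue}). This construction takes the place of inflation.

Several of the ideas are borrowed. The normalization and shrinking of balls in Section \ref{sect-taming} are from \cite{MP,M2}, and the use of the convexity of taming forms goes back at least to \cite{M3}. For integrable $J$, the relation between holomorphic balls and multiplicities of divisors is the theory of K\"ahler packings and Seshadri constants \cite{Ec,WN}; Witt Nystr\"om \cite{WN} uses a maximum construction there, and Entov and Verbitsky \cite{EV} prove uniqueness for embeddings of that kind. Slow logarithmic cut-offs appear in tame inflation, see \cite{CPP}. Weighted unions of curves are used in \cite{O2}, and our divisors are reducible versions of Biran's conics and quintics. What we add is the observation that the maximum construction works for non-integrable $J$ if the maximum is smoothed over a \emph{wide} window, together with the resulting proof.

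\medskip\noindent{\bf Conventions.} An embedding of closed balls is always taken to be defined on slightly larger balls. A $2$-form $\omega$ tames $J$ if $\omega(v,Jv)>0$ for all $v\ne0$. We put $d^cu=-\frac14\,du\circ J$, so that $dd^c|z|^2=\omega_0$ on $\mathbb{C}^2$.

\section{The results}

\subsection{Connectedness}

The first proposition is the main theorem of \cite{Bi}.

\begin{prop}\label{main}
Let $3\le N\le6$. The space $\Emb(\lambda,\dots,\lambda)$ of packings by $N$ equal balls is non-empty exactly when $\lambda^2<\frac12$ for $N=3,4$, and exactly when $\lambda^2<\frac25$ for $N=5,6$. In these ranges it is path connected.
\end{prop}

Unequal radii cost nothing extra, and we shall prove the following.

\begin{prop}\label{radii}
$\Emb(\lambda_1,\dots,\lambda_N)$ is non-empty and path connected in each of these cases:\\
1) $N\le4$ and $\lambda_q^2<\frac12$ for all $q$;\\
2) $N\le6$ and $\lambda_q^2<\frac25$ for all $q$;\\
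3) $N$ is arbitrary and $\sum_q\lambda_q^2<1$.
\end{prop}

\subsection{Extension to larger packings}

\begin{cor}\label{extend}
Let $\lambda_1,\dots,\lambda_N$ be as in Proposition \ref{radii}, let $N'\le N$, and let $0<\mu_q\le\lambda_q$ for $q\le N'$. Then every element of $\Emb(\mu_1,\dots,\mu_{N'})$ is the restriction of an element of $\Emb(\lambda_1,\dots,\lambda_N)$.
\end{cor}

All these statements are known by \cite{MP,Bi,M2}. The proofs are in Section \ref{sect-proofs}, and the open ball is treated as a target in Section \ref{sect-gen}.

\section{Embeddings of balls and taming forms}\label{sect-taming}

From now on the radii are fixed and we write $\Emb$ for $\Emb(\lambda_1,\dots,\lambda_N)$. All almost complex structures $J$ on $M$ are compatible with $\sigma$.

\begin{dfn}
A \emph{$J$-packing} is a pair $(\omega,\varphi)$. Here $\omega$ is a closed $2$-form on $M$ which is cohomologous to $\sigma$ and tames $J$, and $\varphi:\coprod_qB(\lambda_q)\to M$ is an embedding with $\varphi^*\omega=\omega_0$ and $\varphi^*J=i$ on a neighbourhood of the balls.
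\end{dfn}

The forms $\omega_s=(1-s)\sigma+s\omega$, $0\le s\le1$, tame $J$, so they are symplectic. Apply Moser's argument to them, using the primitive $\alpha$ of $\omega-\sigma$ given by Hodge theory for a fixed metric. This yields a diffeomorphism $g_\omega$ with $g_\omega^*\sigma=\omega$. It depends continuously on $\omega$, does not depend on $J$, and $g_\sigma=\mathrm{id}$. Define the \emph{class} of the $J$-packing by
\[
[\omega,\varphi]=\text{the path component of }g_\omega\circ\varphi\text{ in }\Emb .
\]
The class is constant along continuous paths of $J$-packings, and $[\sigma,\varphi]$ is the path component of $\varphi$.

\begin{lem}[shrinking]\label{shrink}
If $(\omega,\varphi)$ is a $J$-packing and $0<t\le1$, then the embedding $z\mapsto\varphi(tz)$, together with a suitable form, is a $J$-packing of the same class.
\end{lem}

\pf Let $\varphi$ be symplectic and holomorphic on $\coprod_qB(\lambda_q')$, where $\lambda'_q>\lambda_q$. Choose a smooth non-decreasing function $\chi_q$ which is $0$ on a neighbourhood of $[0,\lambda_q]$ and $1$ near $\lambda'_q$, and put
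\[
f_t(z)=\big(t+(1-t)\chi_q(|z|)\big)\,z,\qquad z\in B(\lambda'_q).
\]
This is a diffeomorphism of the ball. At $z\ne0$ its differential preserves each of the complex lines $\mathbb{C}z$ and $(\mathbb{C}z)^\perp$, with its orientation. Hence $(f_t)_*\omega_0$ tames $i$. Extend $\varphi f_t\varphi^{-1}$ by the identity to a diffeomorphism $F_t$ of $M$. Then $((F_t)_*\omega,\,F_t\circ\varphi)$ is a path of $J$-packings which equals $(\omega,\varphi)$ at $t=1$, and $F_t\circ\varphi(z)=\varphi(tz)$ near the balls $B(\lambda_q)$. \Qed

\begin{lem}\label{normal}
Any two embeddings $\varphi^0,\varphi^1\in\Emb$ agree near the centres of the balls after a Hamiltonian isotopy of one of them.
\end{lem}

\pf Hamiltonian diffeomorphisms act transitively on $N$-tuples of distinct points with symplectic frames. So we may assume that each germ $h=(\varphi^0_q)^{-1}\varphi^1_q$ has the $1$-jet of the identity at $0$. The symplectic germs $h(tz)/t$ fix $0$ and join the identity to $h$. Cut off a Hamiltonian generating them. \Qed

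\section{Holomorphic curves and their potentials}\label{sect-curves}

Throughout this section $J$ is fixed, and lengths are measured by $|v|^2=\sigma(v,Jv)$. A \emph{curve} is a closed, connected, embedded $J$-holomorphic surface in $M$. \emph{Lines} and \emph{conics} are curves of degree $1$ and $2$.

\subsection{Lines and conics}

\begin{thm}[Gromov]\label{gromov}
For every $J$ the following hold.\\
1) Any two points of $M$ lie on a line.\\
2) Any five points, no three of which are on a line, lie on a conic.\\
3) Distinct curves of degrees $m$ and $n$ have at most $mn$ common points.
\end{thm}

See \cite[\S0.2, \S2.4]{Gr}, or \cite[\S2.6, \S7.4]{MS}. Part 3 is positivity of intersections. It shows that the line through two distinct points and the conic in part 2 are unique.

Call a set of at most six points \emph{general} if no three lie on a line and no six lie on a conic. Subsets of general sets are general. Let $S$ be general with at most five points. A new point can be added to $S$, keeping it general, precisely when it avoids the lines through pairs of points of $S$ and, if $|S|=5$, the conic through $S$. Thus
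\begin{equation}\label{add}
\begin{array}{c}\text{the points that cannot be added to $S$ form}\\ \text{a finite union of points and curves.}\end{array}
\end{equation}
The complement of such a union in an open $4$-ball is dense and path connected.

\begin{lem}\label{general}
Let $N\le6$ and let $U_1,\dots,U_N\subset M$ be disjoint open balls. The general $N$-tuples form a dense, path connected subset of $U_1\times\dots\times U_N$.
\end{lem}

\pf For density, choose the points one at a time using (\ref{add}). Now let $p,p'$ be general. Again by (\ref{add}), choose $x_1\in U_1,\dots,x_N\in U_N$ successively so that all the tuples
\[
(x_1,\dots,x_j,p_{j+1},\dots,p_N),\qquad(x_1,\dots,x_j,p'_{j+1},\dots,p'_N)
\]
are general. This gives a chain from $p$ to $p'$ in which neighbours differ in at most one entry. By (\ref{add}), neighbours are joined by a path of general tuples. \Qed

\subsection{Gluing potentials}

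A \emph{divisor} is a finite sum $D=\sum a_lC_l$ of curves with real coefficients $a_l>0$. Put
\[
|D|=\bigcup_l C_l,\qquad\deg D=\sum_l a_l\deg C_l,\qquad\mult_xD=\sum_{C_l\ni x}a_l .
\]

\begin{lem}\label{potential}
On $M\setminus|D|$ there are a smooth function $u$ and a smooth $1$-form $\beta$ such that:\\
1) $d\beta=-(\deg D)\,\sigma$;\\
2) $\beta-d^cu$ is bounded;\\
3) near each $x\in M$ we have $u\le(\mult_xD)\log\dist(\cdot,x)^2+\mathrm{const}$.\\
In particular, $u$ extends continuously to $M$ with the value $-\infty$ on $|D|$.
\end{lem}

\pf The conditions are additive in $D$, so let $D=C$ be one curve, of degree $n$. Its normal bundle $\nu=TM|_C/TC$ is a complex line bundle. Pull $\nu$ back to a tubular neighbourhood of $C$. The tautological section trivializes this bundle off $C$, so both bundle and section extend over $M$. We obtain a complex line bundle with a section $s$ that vanishes exactly on $C$, and whose derivative along $C$ is the \emph{complex linear} projection $TM|_C\to\nu$.

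The Chern class of this bundle is dual to $C$, so it equals $n[\sigma]/\pi$. Choose a Hermitian metric and a unitary connection $\nabla$ with curvature $-2in\sigma$. Off $C$ put
\[
\theta=\nabla s/s,\qquad u=\log|s|^2,\qquad\beta=\tfrac12\,\mathrm{Im}\,\theta .
\]
Since $d\theta$ is the curvature, (1) holds. Since $s$ is smooth, (3) holds. Finally $du=2\,\mathrm{Re}\,\theta$, whence
\[
\beta-d^cu=\tfrac12\,\mathrm{Re}\,\frac{\nabla s\circ J-i\nabla s}{s}.
\]
The numerator is smooth and vanishes at the points of $C$, while $|s|$ is at least a positive constant times $\dist(\cdot,C)$. This gives (2). \Qed

\begin{prop}[gluing]\label{glue}
Let $p_1,\dots,p_N$ be distinct points, each the origin of a chart $z$ in which $(\sigma,J)=(\omega_0,i)$. Suppose that for every $y\notin\{p_1,\dots,p_N\}$ there is a divisor $D$ with
\begin{equation}\label{cond}
y\notin|D|,\qquad\deg D<1,\qquad\mult_{p_q}D>\lambda_q^2\quad\text{for all }q .
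\end{equation}
Then there are $a>0$ and a $J$-packing $(\omega,\varphi)$ such that $\varphi_q(z)=az$ in the chart at $p_q$, for all $q$.
\end{prop}

\pf \emph{Step 1: finitely many divisors.} Choose $\rho>0$ such that the balls $V_q=\{|z|\le2\rho\}$ lie in the charts and are disjoint. Let $W$ be the complement in $M$ of the balls $\{|z|<\rho\}$. Since $W$ is compact, finitely many of the given divisors, $D_1,\dots,D_k$, have no common point in $W$. Let $(u_j,\beta_j)$ be given by Lemma \ref{potential}, and put
\[
\delta=1-\max_j\deg D_j>0,\qquad m_q=\min_j\mult_{p_q}D_j>\lambda_q^2 .
\]
Then $\max_ju_j$ is bounded below on $W$. Moreover, for some constant $K$ and all $1\le j\le k$, the forms $b_j=\beta_j-d^cu_j$ satisfy $|b_j|\le K$, and
\begin{equation}\label{pole}
u_j\le m_q\log|z|^2+K\quad\text{on }V_q .
\end{equation}

\emph{Step 2: a wide regularized maximum} (compare \cite[I.5.E]{De}). Let $\gamma$ be a smooth probability density supported in $[-1,1]^{k+1}$. For $\eta>0$ and $t=(t_0,\dots,t_k)$ put
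\[
R_\eta(t)=\int\max_j(t_j+\eta s_j)\,\gamma(s)\,ds,\qquad w_j=\partial_jR_\eta,\qquad Q_{jl}=\partial_j\partial_lR_\eta .
\]
The function $R_\eta$ is smooth and convex, $w_j\ge0$, and $\sum w_j=1$. Call the index $j$ \emph{inactive} at $t$ if $t_j<\max_lt_l-2\eta$. In that region $R_\eta$ does not depend on $t_j$, so $w_j=Q_{jl}=0$ and we may allow $t_j=-\infty$.

As $\max$ is Lipschitz, the Hessian of $R_1$ is bounded. Since $R_\eta(t)=\eta R_1(t/\eta)$, we have $\|Q\|=O(1/\eta)$ uniformly in $t$. Fix $\eta$ so large that
\begin{equation}\label{wide}
kK^2\,\|Q\|\le\delta/4\quad\text{everywhere.}
\end{equation}

\emph{Step 3: the potential of the balls.} Choose $\lambda'_q>\lambda_q$ and $\mu_q,\nu_q$ with $(\lambda'_q)^2<\mu_q<\nu_q<m_q$. Let $G_q$ be a smooth convex function on $\mathbb{R}$ which equals $e^\tau$ for $e^\tau\le(\lambda'_q)^2$ and has slope $\mu_q$ for large $\tau$. Then $h_q(z)=G_q(\log|z|^2)$ is smooth and plurisubharmonic on $\mathbb{C}^2$. It equals $|z|^2$ on $B(\lambda'_q)$ and $\mu_q\log|z|^2+\mathrm{const}$ near infinity. For $\eps>0$ define on $V_q$
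\[
u_0=h_q(z/\eps)+\nu_q\log\eps^2,\qquad\beta_0=d^cu_0,\qquad b_0=0,
\]
and put $u_0=-\infty$ outside the balls $V_q$. As $\eps\to0$ we have, uniformly,
\[
\begin{array}{ll}
u_0=(\nu_q-\mu_q)\log\eps^2+O(1)\to-\infty&\text{on }\rho\le|z|\le2\rho,\\[2pt]
u_0-u_j\ge(\nu_q-m_q)\log\eps^2-O(1)\to+\infty&\text{on }|z|\le\eps\lambda'_q,\ \ j\ge1,
\end{array}
\]
the second by (\ref{pole}). So we can fix $\eps$ so small that, at $t=(u_0,\dots,u_k)$, the index $0$ is inactive on $W$, and all other indices are inactive on the balls $\{|z|\le\eps\lambda'_q\}$.

\emph{Step 4: the form.} Evaluate $w_j$ and $Q$ at $(u_0,\dots,u_k)$, and set
\[
\omega=\sigma+d\Big(\sum_{j=0}^kw_j\beta_j\Big)=\sum_jw_j\,(\sigma+d\beta_j)+\sum_{j,l}Q_{jl}\,du_l\wedge\beta_j .
\]
At every point of $M$ some $u_j$ is finite. Near any point at which $u_j$ is not finite and smooth, the index $j$ is inactive; we omit inactive indices from the sums. Hence $\sum w_j\beta_j$ is a smooth $1$-form on $M$, and $\omega$ is closed and cohomologous to $\sigma$.

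Let us evaluate $\omega$ on $(v,Jv)$. For $j\ge1$ we have $\sigma+d\beta_j=(1-\deg D_j)\sigma$, and $d\beta_0(v,Jv)\ge0$. So the first sum contributes at least $\delta|v|^2$. For the second, $\beta_j=d^cu_j+b_j$ gives
\[
(du_l\wedge\beta_j)(v,Jv)=du_l(v)\big(\tfrac14du_j(v)+b_j(Jv)\big)+du_l(Jv)\big(\tfrac14du_j(Jv)-b_j(v)\big).
\]
Thus the second sum consists of two terms of the form $Q(\xi,\frac14\xi+b)$, where $\xi,b\in\mathbb{R}^{k+1}$ and $|b|^2\le kK^2|v|^2$. Since $Q\ge0$, completing the square and using (\ref{wide}) gives
\[
Q(\xi,\tfrac14\xi+b)=Q(\tfrac12\xi+b,\tfrac12\xi+b)-Q(b,b)\ge-\tfrac\delta4|v|^2 .
\]
Hence $\omega(v,Jv)\ge\frac\delta2|v|^2$, and $\omega$ tames $J$.

On $\{|z|\le\eps\lambda'_q\}$ we have $w_0=1$, so $\omega=\omega_0+dd^c|z/\eps|^2=(1+\eps^{-2})\,\omega_0$. Put $a=(1+\eps^{-2})^{-1/2}<\eps$. Then $z\mapsto az$ is a holomorphic and symplectic embedding of $B(\lambda'_q)$ into this ball. \Qed

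\section{Path components of the embedding space}\label{sect-pi0}

Let $\psi:\coprod_qB(r)\to(M,\sigma)$ be a symplectic embedding of $N$ small balls. Use $\psi_q$ as a chart on $U_q=\psi_q(\Int B(r))$, and put $U=U_1\times\dots\times U_N$. Let $\cJ$ be the space of $\sigma$-compatible almost complex structures which equal $i$ in each of these charts. It is non-empty and path connected, since the compatible structures on a symplectic vector space form a contractible space.

Let $J\in\cJ$ and $p\in U$. We say that a $J$-packing $(\omega,\varphi)$ is \emph{centred at $p$} if, for some $a>0$ and all $q$,
\begin{equation}\label{centred}
\varphi_q(z)=p_q+az\quad\text{for $z$ near }0 .
\end{equation}
Let $U_J\subset U$ be the set of those $p$ at which some $J$-packing is centred.

\begin{prop}\label{criterion}
Suppose that for every $\psi$ and every $J\in\cJ$, the set $U_J$ contains a dense connected subset of $U$. Then $\Emb$ is non-empty and path connected.
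\end{prop}

\pf A $J$-packing exists, so $\Emb\ne\emptyset$. Fix $\psi$. By Lemma \ref{shrink}, a $J$-packing centred at $p$ can be replaced by one of the same class for which (\ref{centred}) holds on a neighbourhood of the whole of $B(\lambda_q)$, with image in $U_q$. Here $a$ can be any sufficiently small number. Call such a packing \emph{small}.

\emph{The class depends only on $(J,p)$.} Given two $J$-packings centred at $p$, make both small with the same $a$. Their embeddings now coincide, and the segment between their forms gives a path of $J$-packings. Denote the common class by $c(J,p)$.

\emph{The function $c$ has an open domain and is locally constant.} Let $(\omega,\varphi)$ be small and centred at $p$. The form $\omega$ tames every $J'\in\cJ$ close to $J$, and it equals $a^{-2}\omega_0$ near the image of $\varphi$. So for $p'$ close to $p$, the form $\omega$ and the maps $z\mapsto p'_q+az$ form a $J'$-packing centred at $p'$. Translating the balls back to $p$ shows that $c(J',p')=c(J,p)$.

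\emph{The function $c$ is constant.} The set $U_J$ has a dense connected subset, so it is connected, and $c(J,p)$ does not depend on $p$. We get a locally constant function defined on all of the connected space $\cJ$.

Now let $\varphi^0,\varphi^1\in\Emb$. By Lemma \ref{normal} we may assume that they have the same restriction $\psi$ to $\coprod_qB(r)$, for some small $r$. For $l=0,1$, extend $\varphi^l_*i$ from a neighbourhood of the image of $\varphi^l$ to a structure $J^l\in\cJ$. Then $(\sigma,\varphi^l)$ is a $J^l$-packing centred at $p=(\psi_q(0))_q$. Therefore
\[
[\sigma,\varphi^0]=c(J^0,p)=c(J^1,p)=[\sigma,\varphi^1],
\]
that is, $\varphi^0$ and $\varphi^1$ lie in the same path component. \Qed

\section{Proofs of the results}\label{sect-proofs}

\noindent{\bf Proof of Proposition \ref{radii}.} We verify the hypothesis of Proposition \ref{criterion}. Fix $\psi$ and $J\in\cJ$. In cases 1 and 2 let $p\in U$ be general, and in case 3 let it be arbitrary. By Lemma \ref{general} these $p$ form a dense connected subset of $U$. By Proposition \ref{glue}, it remains to find a divisor satisfying (\ref{cond}) for each $y\notin\{p_1,\dots,p_N\}$. Write $L_{jl}$ for the line through $p_j$ and $p_l$.

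\smallskip
1) Using (\ref{add}), enlarge $p$ if necessary to four general points, all different from $y$. Choose $\kappa$ with $\max\lambda_q^2<\kappa<\frac12$. The divisors
\[
\kappa\,(L_{12}+L_{34}),\qquad\kappa\,(L_{13}+L_{24})
\]
have degree $2\kappa<1$ and multiplicity $\kappa$ at each of the four points. Distinct lines meet at most once, so these divisors have no other common point. One of them therefore misses $y$.

\smallskip
2) Enlarge $p$ if necessary to six general points, all different from $y$. Choose $\kappa$ with $\frac12\max\lambda_q^2<\kappa<\frac15$. Let $C_j$ be the conic through the five points other than $p_j$. These six conics are distinct, and any two share four of the points, so they meet nowhere else. Hence $y$ lies on at most one of them. After renumbering, $y\notin C_1\cup C_2\cup C_3$. The lines $L_{12}$ and $L_{13}$ meet only at $p_1$, so we may also assume $y\notin L_{12}$. The divisor
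\[
\kappa\,(C_1+C_2+L_{12})
\]
misses $y$, has degree $5\kappa<1$, and has multiplicity $2\kappa$ at each of the six points.

\smallskip
3) Choose $\kappa_q>\lambda_q^2$ with $\sum\kappa_q<1$. Let $L_q$ join $p_q$ to a point off the line through $p_q$ and $y$. Then $y\notin L_q$, and $\sum\kappa_qL_q$ satisfies (\ref{cond}). \Qed

\noindent{\bf Proof of Proposition \ref{main}.} By Proposition \ref{radii}, only the necessity of the bounds on $\lambda$ is left. We recall Gromov's argument. Extend a given packing $\varphi$ to balls of radius $\lambda+2r$, and take $J$ equal to $\varphi_*i$ on them. By Lemma \ref{general} there are general points $p_q\in\varphi_q(\Int B(r))$. They are the centres of disjoint holomorphic standard balls of radius $\lambda+r$. By Lelong's inequality, a curve through $p_q$ has area at least $\pi(\lambda+r)^2$ in the $q$-th ball. The line through $p_1,p_2$ has area $\pi$, so $2\lambda^2<1$. If $N\ge5$, the conic through $p_1,\dots,p_5$ has area $2\pi$, so $5\lambda^2<2$. \Qed

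\noindent{\bf Proof of Corollary \ref{extend}.} Proposition \ref{radii} applies to both lists of radii. So the given embedding is isotopic to the restriction of some $\varphi\in\Emb(\lambda_1,\dots,\lambda_N)$. A symplectic isotopy of disjoint closed balls extends to a Hamiltonian isotopy of $M$. Apply that isotopy to $\varphi$. \Qed

\section{A generalization}\label{sect-gen}

Biran deduces the corresponding results for the open ball from a theorem of \cite{M1}. Since we never require $J$ to be generic, we can obtain them directly.

\begin{prop}
Propositions \ref{main} and \ref{radii} remain true with $(\Int B(1),\omega_0)$ in place of $(\CP,\sigma)$.
\end{prop}

\pf Identify $\Int B(1)$ with $M\setminus L$, where $L$ is a projective line. The bounds on $\lambda$ are then clearly still necessary. Repeat the proof using only embeddings $\psi$ and $\varphi$ that miss $L$, and only those $J$ which are standard along $L$. Lemmas \ref{shrink} and \ref{normal} and Proposition \ref{glue} respect these restrictions.

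The one change is that $g_\omega$ must preserve $L$. Each $\omega_s$ tames $J$, so $L$ is symplectic for $\omega_s$. In a fixed tubular neighbourhood of $L$, take the fibrewise linear function whose differential agrees with $\alpha$ on the $\omega_s$-orthogonal complement of $TL$. Multiply it by a fixed cut-off to get a function $H_s$ on $M$. Moser's vector field for the primitive $\alpha-dH_s$ is tangent to $L$. The resulting $g_\omega$ is still continuous in $\omega$, with $g_\sigma=\mathrm{id}$. \Qed

\subsection{Remarks}

Lines and conics enter only through the divisors of Section \ref{sect-proofs}, and Propositions \ref{glue} and \ref{criterion} hold for any $N$ and any radii. To reach further ranges of radii one has to supply further divisors. We do not claim to recover the full theorem of \cite{M2} in this way.

\begin{thebibliography}{CPP}

\bibitem[AKP]{AKP} S. Anjos, J. K\c{e}dra and M. Pinsonnault, \emph{Embedding more than 8 symplectic balls in $\CP$}, arXiv:2605.24161.

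\bibitem[Bi]{Bi} P. Biran, \emph{Connectedness of spaces of symplectic embeddings}, Internat. Math. Res. Notices (1996), 487--491; arXiv:dg-ga/9603008.

\bibitem[CPP]{CPP} P. Chakravarthy, J. Payette and M. Pinsonnault, \emph{$J$-tamed inflation via tame to compatible deformations}, arXiv:2403.19110.

\bibitem[De]{De} J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book.

\bibitem[Ec]{Ec} T. Eckl, \emph{K\"ahler packings and Seshadri constants on projective complex surfaces}, arXiv:1409.3664.

\bibitem[EV]{EV} M. Entov and M. Verbitsky, \emph{K\"ahler-type embeddings of balls into symplectic manifolds}, arXiv:2211.15970.

\bibitem[Gr]{Gr} M. Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. 82 (1985), 307--347.

\bibitem[M1]{M1} D. McDuff, \emph{Remarks on the uniqueness of symplectic blowing up}, in: Symplectic geometry, London Math. Soc. Lecture Note Ser. 192, 1993.

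\bibitem[M2]{M2} D. McDuff, \emph{From symplectic deformation to isotopy}, in: Topics in symplectic 4-manifolds (Irvine, 1996), International Press, 1998; arXiv:dg-ga/9606004.

\bibitem[M3]{M3} D. McDuff, \emph{Symplectomorphism groups and almost complex structures}, in: Essays on geometry and related topics, Monogr. Enseign. Math. 38, 2001.

\bibitem[MP]{MP} D. McDuff and L. Polterovich, \emph{Symplectic packings and algebraic geometry}, Invent. Math. 115 (1994), 405--429.

\bibitem[MS]{MS} D. McDuff and D. Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., AMS Colloquium Publications 52, 2012.

\bibitem[O1]{O1} E. Opshtein, \emph{Polarizations and symplectic isotopies}, arXiv:0911.3601.

\bibitem[O2]{O2} E. Opshtein, \emph{Singular polarizations and symplectic embeddings}, arXiv:1011.6358.

\bibitem[WN]{WN} D. Witt Nystr\"om, \emph{Okounkov bodies and the K\"ahler geometry of projective manifolds}, arXiv:1510.00510.

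\end{thebibliography}

\end{document}
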